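\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\bk}{\mathbf{k}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\B}{\mathsf{b}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\CA}{\mathcal{C}\langle A\rangle}
\newcommand{\Hz}{\widehat{\mathfrak{H}^{0}}}
\newcommand{\Zq}{\widehat{\mathcal{Z}_{q}}}
\newcommand{\sh}{\mathbin{\sqcup\!\sqcup}}
\newcommand{\DS}{\mathrm{DS}}
\newcommand{\SDS}{\mathrm{SDS}}

\begin{document}

\title[The full double shuffle relation and its converse]
{The full double shuffle relation for a $q$-analogue of symmetric multiple zeta value and its converse}
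\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Takeyama defined a $q$-analogue of symmetric multiple zeta values modulo an ideal containing $1-q$, and proved a part of the double shuffle relation. We refine it by two explicit families of $q$-series, defined for all words. One satisfies the harmonic relation and the other the shuffle relation, both exactly. Their differences generate precisely an ideal given by three Eisenstein series, so the full double shuffle relation holds modulo this ideal. We also prove a converse: once one element of weight one is inverted, this relation is equivalent to the double shuffle relation of $q$-analogues of multiple zeta values with prescribed Eisenstein part.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mathcal{Z}$ be the $\Q$-algebra spanned by $1$ and the \textit{multiple zeta values} (MZVs)
\[
\zeta(k_1,\ldots,k_r)=\sum_{0<m_1<\cdots<m_r}\frac{1}{m_1^{k_1}\cdots m_r^{k_r}}\qquad(k_r\ge2).
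\]
To every tuple $\bk$ of positive integers, Kaneko and Zagier attached a \textit{symmetric multiple zeta value} (SMZV) $\zeta^{\mathcal S}(\bk)\in\mathcal{Z}/\zeta(2)\mathcal{Z}$ (see \cite{Kaneko}). These values obey the double shuffle relation
\begin{equation}\label{eq:classical}
\zeta^{\mathcal S}(\bk\ast\bl)=\zeta^{\mathcal S}(\bk)\zeta^{\mathcal S}(\bl),\qquad
\zeta^{\mathcal S}(\bk\sh\bl)=(-1)^{\mathrm{wt}(\bl)}\zeta^{\mathcal S}(\bk,\overline{\bl}).
\end{equation}
In the algebra of words used for $q$-analogues of MZVs ($q$MZVs), its counterpart is
\begin{align}
S(w\ast_\hbar w')&=S(w)S(w'),\label{eq:H}\\
S(w\sh_\hbar w')&=S(w\,\psi(w')),\label{eq:Sh}
\end{align}
where $\hbar$ stands for $1-q$ and $\psi$ is a deformation of the signed reversal.

Takeyama \cite{T} constructed two families of truncated sums, one satisfying \eqref{eq:H} and the other \eqref{eq:Sh}. From those sums which converge he obtained values $\zeta_q^{\mathcal S}(\bk)$ in a quotient $\mathcal{Z}_q/(\mathcal{N}_q+\mathcal{P}_q)$ of an algebra of $q$MZVs. Here $\mathcal{P}_q$ is generated by $q$-analogues of the even zeta values, and $\mathcal{N}_q$ consists of $q$MZVs which tend to zero as $q\to1$. His main result \cite[Theorem 6.6]{T} gives the first relation of \eqref{eq:classical} for $\zeta_q^{\mathcal S}$, and the second one if $\bk$ or $\bl$ is admissible. The remaining case is left open. There is a further loss in passing to the quotient: $\mathcal{N}_q$ contains $1-q$, so the $q$-deformation in \eqref{eq:H} and \eqref{eq:Sh} disappears.

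We remove both the restriction on the indices and the ideal $\mathcal{N}_q$. Let $\Zq$ be the algebra of all $q$MZVs and $T$ a variable. Let $\mathcal{I}_q$ be the ideal of $\Zq[T]$ generated by
\begin{equation}\label{eq:ideal}
(1-q)^kE_k(q)-T^k\qquad(k=2,4,6),
\end{equation}
where $E_k$ is the Eisenstein series with constant term $1$. By an explicit recursion we define maps $S_q^{\ast}$ and $S_q^{\sh}$ on all words, with values in $\Zq[T]$. They have the following properties (Theorems \ref{thm:main} and \ref{thm:reduction}).
\begin{enumerate}
\item $S_q^{\ast}$ satisfies \eqref{eq:H} and $S_q^{\sh}$ satisfies \eqref{eq:Sh}, with no quotient.
\item The differences $S_q^{\ast}(w)-S_q^{\sh}(w)$ generate $\mathcal{I}_q$. Thus the two maps define one solution of \eqref{eq:H} and \eqref{eq:Sh} modulo $\mathcal{I}_q$, and they agree modulo no smaller ideal.
\item At $T=0$ the map $S_q^{\sh}$ lifts Takeyama's values.
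\end{enumerate}

The proof of (1) and (2) uses only the double shuffle relation of $q$MZVs and their values of depth one. Our second main result is that this implication can be reversed (Theorem \ref{thm:converse}). Over any commutative $\Q$-algebra in which $T$ is invertible, the construction is a bijection from the solutions of the double shuffle relation of $q$MZVs with prescribed Eisenstein part onto the solutions of \eqref{eq:H} and \eqref{eq:Sh} with parameter $T$. It follows that, after inverting $T$, these two relations define a polynomial algebra. We also obtain a single, non-canonical, map to $\Zq[T]$ which satisfies both of them exactly (Corollary \ref{cor:free}). The bijection fails for $T=0$, and we do not classify the solutions in that case.

We now describe related work. For MZVs, Bachmann and Risan \cite{BR} construct a surjection from the algebra defined by \eqref{eq:classical} onto the formal MZVs modulo $\zeta(2)$, and conjecture that it is bijective. Theorem \ref{thm:converse} is a $q$-analogue of this statement with $T$ inverted; see \cite{Anzawa} for the related adjoint equations. The parameter $T$ corresponds to $2\pi i$ in Hirose's refined SMZVs \cite{Hirose}, and to $n(1-q)$ for harmonic sums at an $n$-th root of unity \cite{BTT,T2}. Hara, Sakugawa and Tasaka \cite{HST} proved the linear shuffle relation for symmetric multiple Eisenstein series. The passage from $q$MZVs to formal MZVs, which underlies (3), is studied in \cite{BI}.

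Our method is algebraic. The automorphisms below are a form of Ecalle's flexion operations, and their comparison is a relative of his senary relation \cite{Ecalle}. The use of two antipodes for such a relation appears in \cite{Ren}. We also borrow the Birkhoff factorization of characters \cite{CK} and the shape of the dual pairs of rational matrices in \cite{AHH}. The group structure in Section \ref{subsec:free} is modelled on Racinet's theorem \cite{Racinet}. For formal multiple Eisenstein series such a structure is due to Bachmann--Kawamura and Bachmann--Burmester \cite{BK,BB}.

Section \ref{sec:prelim} recalls Takeyama's setting and states the two systems of equations. Section \ref{sec:series} translates them into generating series. In Section \ref{sec:construction} we construct the two maps and compare them. Section \ref{sec:converse} contains the converse. Three technical lemmas are proved in Appendix \ref{sec:app}.

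An \textit{index} is a tuple $\bk$ of positive integers, possibly empty. Its weight $\mathrm{wt}(\bk)$ is the sum of its entries, and $\overline{\bk}$ is its reversal. It is \textit{admissible} if it does not end in $1$. We put
\[
f_h(s)=\frac{h}{e^{hs}-1},\qquad c_h(s)=f_h(s)+\frac h2=\frac h2\coth\frac{hs}{2}.
\]
Both lie in $s^{-1}+\Q[h][[s]]$. Expressions such as $(e^{hx}-1)/h$ are read as series over $\Q[h]$. Identities among them may be checked with $h$ invertible and then specialized.

\section{$q$-analogues of MZV and SMZV}\label{sec:prelim}

\subsection{Double shuffle relation of $q$MZVs}

Let $\mathcal{C}=\Q[\hbar]$ and $\mathfrak{H}=\mathcal{C}\langle a,b\rangle$. Put $g_0=\hbar b$, which is $e_1-g_1$ in \cite{T}, and $g_k=ba^k$ for $k\ge1$. The set $A=\{g_k\}_{k\ge0}$ freely generates a subalgebra $\CA$. Let $\Hz$ be the span of the words in $A$ which do not end in $g_0$.

The harmonic product on $\CA$ and the shuffle product on $\mathfrak{H}$ have unit $1$ and satisfy
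\begin{align*}
wg_k\ast_\hbar w'g_l&=(w\ast_\hbar w'g_l)g_k+(wg_k\ast_\hbar w')g_l+(w\ast_\hbar w')(g_k\circ g_l),\\
wa\sh_\hbar w'a&=(wa\sh_\hbar w'+w\sh_\hbar w'a+\hbar\, w\sh_\hbar w')a,\\
wb\sh_\hbar w'&=w\sh_\hbar w'b=(w\sh_\hbar w')b,
\end{align*}
where $bP(a)\circ bP'(a)=bP(a)P'(a)$. Both products preserve $\CA$ and $\Hz$. The anti-automorphism $\psi$ of $\CA$ is defined by $\psi(g_k)=\ b(-a-\hbar)^k$ for $k\ge1$ and $\psi(g_0)=g_0$. It is denoted by $\psi^{\sh}$ in \cite{T}.

Write $\langle x\rangle=(e^{\hbar x}-1)/\hbar$ and
\[
g(x)=e^{\hbar x}\sum_{k\ge1}\langle x\rangle^{k-1}g_k,\qquad
n(y)=e^{\hbar y}\sum_{m\ge0}\langle y\rangle^mg_0^m.
\]
Direct substitution and \cite[Lemma 3.10]{T} give, respectively,
\begin{gather}
\psi(g(x))=-g(-x)-g_0,\label{eq:psig}\\
wg(x)\sh_\hbar w'g(y)=\{wg(x)\sh_\hbar w'+w\sh_\hbar w'g(y)+(w\sh_\hbar w')g_0\}\,g(x+y).\label{eq:shg}
\end{gather}

Let $q$ be a point of the open unit disc, or a variable on it, and let $\hbar$ act as $1-q$. The $q$MZVs are the values of the $\mathcal{C}$-linear map on $\Hz$ given by
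\[
Z_q(g_{k_1}\cdots g_{k_r})=\sum_{0<m_1<\cdots<m_r}\prod_{i=1}^rF_q(m_i;k_i).
\]
Here $F_q(m;0)=1-q$, and $F_q(m;k)=((1-q)q^m/(1-q^m))^k$ for $k\ge1$. The map $Z_q$ is multiplicative for both products \cite[Propositions 3.2 and 3.3]{T}. Its image is the algebra $\Zq$.

\subsection{Takeyama's values}

Let $\mathfrak{h}^1\subset\Q\langle\mathsf x,\mathsf y\rangle$ be generated by the $z_k=\mathsf{yx}^{k-1}$, with the usual products $\ast$ and $\sh$. For an index $\bk$ we write $z_\bk=z_{k_1}\cdots z_{k_r}$ and $g_\bk=g_{k_1}\cdots g_{k_r}$. The homomorphism $\iota:\CA\to\mathfrak{h}^1$ which kills $\hbar$ and $g_0$ and sends $g_k$ to $z_k$ respects both products \cite[Proposition 3.9]{T}.

Let $\mathfrak{n}\subset\Hz$ be spanned by $\hbar\Hz$ and the words in which $g_0$ occurs somewhere to the left of a letter $g_k$ with $k\ge2$. Let $\mathfrak{H}^0$ be the sum of $\mathfrak{n}$ and the lines $\Q g_\bk$ with $\bk$ admissible. Then $\mathcal{Z}_q=Z_q(\mathfrak{H}^0)$ is a subalgebra of $\Zq$, and $\mathcal{N}_q=Z_q(\mathfrak{n})$ is an ideal of $\Zq$. The ideal $\mathcal{P}_q$ of $\mathcal{Z}_q$ is generated by the $Z_q(g_{2k})$ with $k\ge1$.

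By \cite[Proposition 5.4 and the proof of Theorem 5.14]{T}, Takeyama's series $Z_q^{\mathcal S,\sh}(E_\bk)$ equals $Z_q(w_\bk)$ for an element $w_\bk\in\mathfrak{H}^0$ with
\begin{equation}\label{eq:wk}
\iota(w_\bk)=\sum_{i=0}^r(-1)^{k_{i+1}+\cdots+k_r}z_{k_1}\cdots z_{k_i}\sh z_{k_r}\cdots z_{k_{i+1}}.
\end{equation}
The value $\zeta_q^{\mathcal S}(\bk)$ is its class modulo $\mathcal{N}_q+\mathcal{P}_q$.

\subsection{Two systems of equations}

From now on $K$ is a commutative $\Q$-algebra, $h,T\in K$, and $\hbar$ acts as $h$. Maps $Z:\Hz\to K$ and $S:\CA\to K$ are always $\mathcal{C}$-linear and send $1$ to $1$. Put $\theta_Z(x,y)=Z(n(y)g(x))$ and
\[
\Omega_Z(x,y)=\theta_Z(x,y)-\theta_Z(-x,-y)+c_T(x)+c_T(y)-c_h(x)-c_h(y)\in K[[x,y]].
\]

\begin{defn}
Let $\DS_{h,T}(K)$ be the set of $Z$ which are multiplicative for $\ast_\hbar$ and $\sh_\hbar$ and satisfy $\Omega_Z=0$. Let $\SDS_{h,T}(K)$ be the set of $S$ which satisfy \eqref{eq:H} and \eqref{eq:Sh} for all $w,w'\in\CA$ and have $S(g_0)=T-h$.
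\end{defn}

The condition $\Omega_Z=0$ prescribes the Eisenstein part of $Z$, as the next lemma explains.

\begin{lem}\label{lem:Eis}
For $K=\Zq[T]$, the coefficients of $\Omega_{Z_q}$ generate $\mathcal{I}_q$.
\end{lem}

\begin{proof}
With $h=1-q$, summing the binomial and geometric series gives
\[
\theta_{Z_q}(x,y)=h\sum_{d,l\ge1}q^{dl}e^{h(dx+ly)}.
\]
The series $\Omega_{Z_q}$ is odd. For even $k$, its coefficients of $x^{k-1}$ and $y^{k-1}$ are $B_k(T^k-h^kE_k)/k!$, where $B_k$ is the Bernoulli number. Its other coefficients of degree $k-1$ have the form $h^kP$, where $P$ is a rational multiple of an iterated derivative of an Eisenstein series. Such a $P$ is a polynomial of weight $k$ in $E_2,E_4,E_6$ which vanishes at $(1,1,1)$. Since $E_k$ is a polynomial of weight $k$ in $E_2,E_4,E_6$ with value $1$ there, all the coefficients lie in $\mathcal{I}_q$. They include nonzero rational multiples of \eqref{eq:ideal}.
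\end{proof}

\section{Generating series}\label{sec:series}

\subsection{Algebraic formulation}

Consider the quiver with vertices $1,2$, loops $Y$ at $1$ and $X$ at $2$, and arrows $U:1\to2$ and $V:2\to1$. Paths are read from left to right. Let $\fQ$ be the completed path algebra over $K$, and let $\fQ_{ij}$ be its part from $i$ to $j$. The \textit{depth} of a path is the number of letters $U$ in it. We write $\fQ^r$ for the part of depth at least $r$.

The algebra $\fQ_{11}$ is topologically free on $Y$ and the $UX^nV$. Likewise $\fQ_{22}$ is free on $X$ and the $VY^nU$. They are exchanged by the anti-involution $\tau$ which exchanges $X$ and $Y$ and fixes $U$ and $V$.

Recording the exponents of the successive powers of $X$ and $Y$, we identify elements of a fixed depth with commutative power series:
\[
\begin{array}{ll}
\fQ_{11},\ \text{depth }r:\ (y_0,x_1,\ldots,x_r,y_r),&
\fQ_{12},\ \text{depth }r+1:\ (y_0,x_1,\ldots,y_r,x_{r+1}),\\
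\fQ_{21},\ \text{depth }r:\ (x_0,y_0,\ldots,x_r,y_r),&
\fQ_{22},\ \text{depth }r+1:\ (x_0,y_0,\ldots,y_r,x_{r+1}).
\end{array}
\]
The derivations $\partial_X$ and $\partial_Y$ generate the simultaneous translations of the $x_i$ and of the $y_i$. An element killed by both is called \textit{invariant}. For $W\in\fQ_{22}^1$ we define $W^\circ\in\fQ_{11}$ by
\[
W\equiv VW^\circ U\mod X\fQ+\fQ X.
\]
In depth $r+1$ this means setting $x_0=x_{r+1}=0$.

Put $\tilde U=e^{hY}Ue^{hX}$. Another system of free generators of $\fQ_{11}$ is
\[
G_0=\langle Y\rangle,\qquad G_k=\tilde U\langle X\rangle^{k-1}V\quad(k\ge1).
\]
For $D\in\fQ_{11}$, let $D[g_{k_1}\cdots g_{k_r}]$ be the coefficient of $G_{k_1}\cdots G_{k_r}$. This identifies $\fQ_{11}$ with the module of $\mathcal{C}$-linear maps $\CA\to K$.

Let $\mathfrak{H}'\supset\Hz$ be the algebra freely generated by $g_0'=a$ and $g_k'=g_0^{k-1}g_1$ for $k\ge1$. In these letters $\sh_\hbar$ obeys the recursion for $\ast_\hbar$. Pairing $g_k'$ with $\tau(G_k)$, we define $W[w]$ for $W\in\fQ_{22}$ and $w\in\mathfrak{H}'$. Then
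\begin{equation}\label{eq:pair}
W[wg_1]=(W^\circ e^{-hY})[w]\qquad(W\in\fQ_{22}^1,\ w\in\CA).
\end{equation}

The products $\ast_\hbar$ and $\sh_\hbar$ are dual to coproducts on $\fQ_{11}$ and $\fQ_{22}$, which make them complete Hopf algebras. We denote both coproducts by $\Delta_h$. Unless stated otherwise, ``group-like'' and ``primitive'' refer to $\Delta_h$. Set
\[
\mathsf{A}_h(s)=1+Uf_h(s-X)V,\qquad \mathsf{B}_h(s)=1+Vf_h(s-Y)U,
\]
where the coefficient of each path is a Laurent series in $s$. Since $f_h(s-X)=e^{hX}f_h(s)/(1-\langle X\rangle f_h(s))$, we have
\[
e^{hY}\mathsf{A}_h(s)=1+hG_0+\sum_{k\ge1}f_h(s)^kG_k.
\]
Hence $\Delta_h$ is characterized by the conditions that $Y$ and $X$ are primitive and that $\mathsf{A}_h(s)$ and $\mathsf{B}_h(s)$ are group-like.

Substituting $-h$ for $f_h(s)$ in $\mathsf{B}_h$, we see that $1-hVU$ is group-like. The coefficient of the first power of $f_h(s)$ is $Ve^{hY}U$. Thus
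\begin{equation}\label{eq:prim}
\eta_h=\frac1h\log\left((1-hVU)e^{hX}\right)\qquad\text{and}\qquad p_h=Ve^{hY}U
\end{equation}
are primitive.

\subsection{The series attached to $Z$}

Given $Z:\Hz\to K$, put
\[
\Theta=\sum_{r\ge1}\sum_{m_i,n_i\ge0}Z(g_0^{m_1}g_{n_1+1}\cdots g_0^{m_r}g_{n_r+1})\,
\langle Y\rangle^{m_1}\tilde U\langle X\rangle^{n_1}V\cdots V\langle Y\rangle^{m_r}\tilde U\langle X\rangle^{n_r}.
\]
Let $J\in\fQ_{21}$ be the invariant element congruent to $V+V\Theta V$ modulo $X\fQ+\fQ Y$. In depth $r$ it is obtained by the substitution
\begin{equation}\label{eq:subst}
x_i\mapsto x_i-x_0,\qquad y_i\mapsto y_i-y_r.
\end{equation}
The map $Z\mapsto J$ is a bijection onto the invariant elements of $V+\fQ_{21}^1$. Write
\[
J=\sum_{n\ge0}X^nVR_n=\sum_{n\ge0}R_n'VY^n,\qquad R(s)=\sum R_ns^n,\qquad R'(s)=\sum R'_ns^n,
\]
with $R_n\in\fQ_{11}$ and $R_n'\in\fQ_{22}$.

\begin{lem}\label{lem:grouplike}
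The following are equivalent: $Z$ is multiplicative for $\ast_\hbar$; $R(0)$ is group-like; $R(s)$ is group-like. Every group-like element of $1+\fQ_{11}^1$ is $R(0)$ for a unique $Z$. The same statements hold for $\sh_\hbar$, $R'$ and $\fQ_{22}$.
\end{lem}

\begin{proof}
Let $\epsilon$ take the coefficient of $Y$. The derivations $\partial_Y$ and $(\epsilon\otimes\mathrm{id})\Delta_h$ of $\fQ_{11}$ agree on $Y$ and on $\mathsf{A}_h(s)$, so they are equal. Therefore a group-like $\Phi\in1+\fQ_{11}^1$ is killed by $\partial_Y$. It is then determined by its class modulo $\fQ Y$, and equals $R(0)$ for $Z=\Phi|_{\Hz}$. This $Z$ is multiplicative.

Conversely, $(\CA,\ast_\hbar)$ is the polynomial ring in $g_0$ over $\Hz$, by induction on the number of final letters $g_0$. So a multiplicative $Z$ extends to such a $\Phi$ by $g_0\mapsto0$.

Finally, $R(s)=e^{-s\partial_X}R(0)$. The automorphism $e^{-s\partial_X}$ respects $\Delta_h$ on $\fQ_{11}$, because it fixes $Y$ and shifts the argument of $\mathsf{A}_h$. Apply $\tau$ for the last statement.
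\end{proof}

\subsection{Alternal series}

We introduce the \textit{blocks} $\B_i=(\xi_i,y_i)$, where $\xi_i=x_{i+1}-x_i$. An element of $\fQ_{22}$ of depth $r+1$ killed by $\partial_X$ is a function of $\B_0,\ldots,\B_r$. An element of $\fQ_{11}$ of depth $r$ is regarded as a function of $\B_0,\ldots,\B_r$ subject to $\xi_0+\cdots+\xi_r=0$, by putting $x_0=x_{r+1}=0$.

In either case we call a function $F$ \textit{alternal} if
\[
\sum_{\bc\in\bb\sh\bb'}F(\bc)=0
\]
whenever the blocks are divided into two non-empty sequences $\bb,\bb'$. By Ree's theorem (see \cite{Reu}), this means that
\begin{equation}\label{eq:Lie}
\sum_{\pi\in\mathfrak{S}_{r+1}}F(\B_{\pi(0)},\ldots,\B_{\pi(r)})\,t_{\pi(0)}\cdots t_{\pi(r)}
\end{equation}
is a Lie polynomial in non-commuting variables $t_i$. In particular an alternal $F$ satisfies
\begin{equation}\label{eq:rev}
F(\B_r,\ldots,\B_0)=(-1)^rF(\B_0,\ldots,\B_r).
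\end{equation}

The polar coefficients of $\log\mathsf{B}_h(s)$ are primitive and are congruent to the $VY^nU$ modulo $\fQ^2$. Together with $X$ they freely generate the Lie algebra of primitive elements. Hence the parts of depth $d\ge1$ of the primitive elements of $\fQ_{22}^d$ are exactly the Lie series of that depth in the $(\operatorname{ad}X)^m(VY^nU)$. Equivalently, they are the alternal series killed by $\partial_X$. We call them \textit{Lie elements}, and use the same name for their images in $\fQ_{11}$ under $\tau$. If $W\in\fQ_{22}$ is a Lie element, then $W^\circ$ is alternal.

\begin{lem}\label{lem:shuffle}
\begin{enumerate}
\item If $W\in\fQ_{22}^1$ is primitive, then $W^\circ e^{-hY}$ satisfies \eqref{eq:Sh}.
\item If $D\in\fQ_{11}^r$ satisfies \eqref{eq:Sh}, then the part of depth $r$ of $De^{hY}$ is alternal.
\end{enumerate}
\end{lem}

The proof is in Appendix \ref{app:shuffle}.

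\section{Construction of the symmetric values}\label{sec:construction}

\subsection{The harmonic and the shuffle version}

The ring $K((s))$ is the direct sum of $K[[s]]$ and the non-unital subring $\mathcal{O}_T=f_TK[f_T]$, which is spanned by $f_T$ and its derivatives. Given $Z$, there is a unique $L(s)\in1+\fQ_{11}^1[[s]]$ such that
\begin{equation}\label{eq:Birk}
M(s)=L(s)\mathsf{A}_h(s)R(s)
\end{equation}
differs from $1$ by a series with coefficients in $\mathcal{O}_T$. Indeed, if $[\,\cdot\,]_+$ is the projection onto $K[[s]]$ along $\mathcal{O}_T$, the condition reads
\[
L=1-[L(\mathsf{A}_hR-1)]_+,
\]
which is a recursion on the depth.

Write $L(s)=\sum L_ns^n$ and put $I=\sum L_nUX^n$. The polar part of $M$ is $I(s-X)^{-1}J$, so $M=1+If_T(s-X)J$. Let $\phi^\ast$ be the automorphism of $\fQ$ which fixes $X,Y$ and sends $U,V$ to $I,J$. Then
\begin{equation}\label{eq:phiA}
\phi^\ast(\mathsf{A}_T)=L\,\mathsf{A}_h\,R.
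\end{equation}
Symmetrically, there is a unique $L'(s)=\sum L_n's^n\in1+\fQ_{22}^1[[s]]$ such that $R'\mathsf{B}_hL'-1$ has coefficients in $\mathcal{O}_T$. Let $\phi^{\sh}$ fix $X,Y$ and send $U,V$ to $\sum Y^nUL_n'$ and $J$. Then
\begin{equation}\label{eq:phiB}
\phi^{\sh}(\mathsf{B}_T)=R'\,\mathsf{B}_h\,L'.
\end{equation}

The elements $\phi^\ast(U)$ and $\phi^{\sh}(U)$ are invariant. To see this, let $\delta$ be $\partial_Y$ or $\partial_X+\partial_s$. It kills $\mathsf{A}_hR$, so $\delta(L)L^{-1}=\delta(M)M^{-1}$. The two sides have coefficients in $K[[s]]$ and $\mathcal{O}_T$ respectively. Hence $\delta(L)=0$, and $I$ is invariant. The other case is symmetric.

\begin{defn}
For $\bullet\in\{\ast,\sh\}$ we define $S_Z^\bullet:\CA\to K$ by
\[
S_Z^\bullet(w)=\phi^\bullet(p_T)[wg_1],\qquad\text{that is,}\qquad S_Z^\bullet=\phi^\bullet(p_T)^\circ e^{-hY}.
\]
For $Z=Z_q$ and $K=\Zq[T]$ we write $S_q^\bullet$.
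\end{defn}

Each value is a universal polynomial over $\Q$ in $h$, $T$ and the values of $Z$. In particular $S_Z^\bullet(1)=1$ and $S_Z^\bullet(g_0)=T-h$.

\begin{prop}\label{prop:exact}
If $Z$ is multiplicative for $\ast_\hbar$, then $\phi^\ast:(\fQ_{11},\Delta_T)\to(\fQ_{11},\Delta_h)$ is a Hopf map and $S_Z^\ast$ satisfies \eqref{eq:H}. If $Z$ is multiplicative for $\sh_\hbar$, then $\phi^{\sh}:(\fQ_{22},\Delta_T)\to(\fQ_{22},\Delta_h)$ is a Hopf map and $S_Z^{\sh}$ satisfies \eqref{eq:Sh}.
\end{prop}

\begin{proof}
In the first case $\mathsf{A}_hR=L^{-1}M$ is group-like. The factorization is also unique in the completed tensor square, so $\Delta_hL=L\otimes L$ and $\Delta_hM=M\otimes M$. By \eqref{eq:phiA}, $\phi^\ast$ is a Hopf map. Moreover
\begin{equation}\label{eq:Sstar}
S_Z^\ast=R(0)e^{TY}L(0)e^{-hY}
\end{equation}
is group-like, which is \eqref{eq:H}. In the second case $\phi^{\sh}$ is a Hopf map by symmetry. Hence $\phi^{\sh}(p_T)$ is primitive, and Lemma \ref{lem:shuffle} (1) applies.
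\end{proof}

We record how these objects vary with $J$. For invariant $v\in\fQ_{21}^r$ and $u\in\fQ_{12}^{r+1}$, let $\bar v$ and $\bar u$ be the parts of depth $r$ of $(vU)^\circ$ and $(Vu)^\circ$. They determine $v$ modulo $\fQ^{r+1}$ and $u$ modulo $\fQ^{r+2}$.

Suppose that $J$ is replaced by $J+v$, with $r\ge1$. Modulo $\fQ^{r+1}$, the changes of $L$ and $L'$ are the negatives of those of $R$ and $R'$. Therefore the leading terms of the resulting changes are
\begin{equation}\label{eq:var}
\begin{aligned}
\phi^\ast(U)&:\quad-\bar v(\B_0,\B_1,\ldots,\B_r),\\
\phi^{\sh}(U)&:\quad-\bar v(\B_1,\ldots,\B_r,\B_0),\\
S_Z^\ast e^{hY}&:\quad(e^{Ty_r}-e^{Ty_0})\,\bar v(\B_0,\B_1,\ldots,\B_r).
\end{aligned}
\end{equation}

Take $r=1$. For $J=V$ we have $\overline{\phi^\ast(U)-U}=(f_T-f_h)(\xi_1)$ and $\overline{\phi^{\sh}(U)-U}=(f_T-f_h)(y_0-y_1)$. For general $Z$ we have $\overline{J-V}=\theta_Z(-\xi_1,y_0-y_1)$. So \eqref{eq:var} gives
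\begin{equation}\label{eq:depthone}
\overline{\phi^\ast(U)-\phi^{\sh}(U)}=\Omega_Z(\xi_1,y_1-y_0).
\end{equation}

\begin{example}
The same calculation gives
\begin{equation}\label{eq:Sone}
S_Z^\ast(g(x))=f_T(-x)-f_h(-x),\qquad
S_Z^{\sh}(g(x))=\theta_Z(x,0)-\theta_Z(-x,0)-\frac{T-h}{2}.
\end{equation}
The coefficient of $x$ in $g(x)$ is $e_2=g_2+\hbar g_1$. Thus
\[
S_q^\ast(e_2)=\frac{(1-q)^2-T^2}{12},\qquad S_q^{\sh}(e_2)=2Z_q(e_2)=\frac{(1-q)^2(1-E_2)}{12}.
\]
\end{example}

\subsection{Comparison}

For a function of $r+1$ blocks put
\[
(\sigma F)(\B_0,\ldots,\B_r)=(-1)^rF(-\B_r,\ldots,-\B_0).
\]
This operation preserves alternality. On $\fQ_{11}$ it is the anti-automorphism which negates $Y$ and all the $UX^nV$, so it acts as $-1$ on Lie elements. The following lemma is the key to both main theorems.

\begin{lem}\label{lem:key}
Let $\phi$ be the automorphism $\phi^\ast$ of a map $Z$ multiplicative for $\ast_\hbar$. Let $\phi'$ be the automorphism $\phi^{\sh}$ of a map $Z'$ multiplicative for $\sh_\hbar$. Suppose that $r\ge1$ and
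\begin{equation}\label{eq:uv}
v=\phi(V)-\phi'(V)\in\fQ^r,\qquad u=\phi(U)-\phi'(U)\in\fQ^{r+1}.
\end{equation}
Put $F_\lambda=e^{\lambda y_r}\bar v+e^{\lambda y_0}\bar u$. Then $F_0$ and $F_{-T}-\sigma F_T$ are alternal.
\end{lem}

The proof is in Appendix \ref{app:key}.

\begin{thm}\label{thm:comparison}
If $Z\in\DS_{h,T}(K)$, then $\phi^\ast=\phi^{\sh}$. Hence $S_Z=S_Z^\ast=S_Z^{\sh}$ belongs to $\SDS_{h,T}(K)$.
\end{thm}

\begin{proof}
Put $u=\phi^\ast(U)-\phi^{\sh}(U)$. By \eqref{eq:depthone} it lies in $\fQ^3$. Assuming $u\in\fQ^{r+1}$ with $r\ge2$, we show that $\bar u=0$.

Lemma \ref{lem:key} with $Z'=Z$ shows that $\bar u$ is alternal. Replacing $J$ by $\tau(J)$ replaces $u$ by $-\tau(u)$, so $\overline{\tau(u)}$ is alternal too. By \eqref{eq:rev} for these two functions, the leading term $u(y_0,x_1,\ldots,y_r,x_{r+1})$ equals both
\[
(-1)^ru(y_r,-x_r,\ldots,-x_1,y_0,-x_{r+1})\quad\text{and}\quad
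(-1)^ru(-y_0,x_{r+1},-y_r,\ldots,-y_1,x_1).
\]
Composing the two substitutions gives
\[
\bar u(-\B_1,\ldots,-\B_r,-\B_0)=\bar u(\B_0,\ldots,\B_r).
\]
So each homogeneous component $F$ of $\bar u$ is alternal, and is multiplied by a sign $\varepsilon$ under cyclic rotation of the blocks.

Shuffle $\B_0$ with $(\B_2,\ldots,\B_r,\B_1)$. Rotating $\B_1$ to the front and using alternality, we find that the terms ending in $\B_1$ add up to $-\varepsilon F(\B_0,\B_1,\ldots,\B_r)$. The remaining term is $F(\B_1,\B_0,\B_2,\ldots,\B_r)$. Hence the transposition of the first two blocks also multiplies $F$ by $\varepsilon$.

It follows that $F$ is symmetric or antisymmetric. Then the Lie polynomial \eqref{eq:Lie} is fixed by symmetrization or antisymmetrization in the $t_i$. Both operations kill every multilinear bracket of length at least three, the second by the Jacobi identity. Thus $F=0$.
\end{proof}

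\begin{thm}\label{thm:main}
For all $w,w'\in\CA$ we have, in $\Zq[T]$,
\[
S_q^\ast(w\ast_\hbar w')=S_q^\ast(w)S_q^\ast(w'),\qquad
S_q^{\sh}(w\sh_\hbar w')=S_q^{\sh}(w\,\psi(w')).
\]
The ideal generated by the differences $S_q^\ast(w)-S_q^{\sh}(w)$ is $\mathcal{I}_q$.
\end{thm}

\begin{proof}
The identities follow from Proposition \ref{prop:exact}. By Lemma \ref{lem:Eis} and Theorem \ref{thm:comparison} for $K=\Zq[T]/\mathcal{I}_q$, the differences lie in $\mathcal{I}_q$. By \eqref{eq:depthone}, the part of depth one of $(S_q^\ast-S_q^{\sh})e^{hY}$ is $e^{Ty_0}\Omega_{Z_q}(\xi_1,y_1-y_0)$. Its coefficients already generate $\mathcal{I}_q$.
\end{proof}

When $q$ is a variable, evaluation at $(q,T)=(0,1)$ kills $\mathcal{I}_q$. So $\mathcal{I}_q$, unlike $\mathcal{N}_q$, contains no power of $1-q$.

\subsection{Reduction to Takeyama's values}

\begin{thm}\label{thm:reduction}
For every index $\bk$, the value $S_q^{\sh}(g_\bk)$ lies in $\mathcal{Z}_q[T]$, and
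\[
S_q^{\sh}(g_\bk)|_{T=0}\equiv Z_q^{\mathcal S,\sh}(E_\bk)\mod\mathcal{N}_q.
\]
\end{thm}

\begin{proof}
Work over $K=(\Zq/\mathcal{N}_q)[T]$, where $h=0$, and identify $\mathsf x=X$ and $\mathsf y=VU$. By the definition of $\mathfrak{n}$, no path occurring in $\Theta$ has a $Y$ to the left of an $X$. The substitution \eqref{eq:subst} preserves this property. Hence $R'(0)$ lies in the closed span of $\mathcal{U}(\mathfrak{a})\mathcal{U}(\mathfrak{b})$. Here $\mathcal{U}$ denotes the enveloping algebra, $\mathfrak{a}$ is the Lie algebra generated by $\mathsf x,\mathsf y$, and $\mathfrak{b}$ is the one generated by the coefficients of $\log\mathsf{B}_0(s)$.

By the Poincar\'e--Birkhoff--Witt theorem, the primitive elements of this span lie in $\mathfrak{a}+\mathfrak{b}$. We can therefore remove the term of lowest degree of $R'(0)-1$ by multiplying by an element of $\exp\mathfrak{a}$ on the left and one of $\exp\mathfrak{b}$ on the right. Iterating gives
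\[
R'(0)=\Gamma\,\Xi,\qquad\Gamma\in\exp\mathfrak{a},\quad\Xi\in\exp\mathfrak{b}.
\]
Since $\mathsf y\in\mathfrak{a}\cap\mathfrak{b}$, we may assume that $\Gamma$ has no linear term. No path in $\Xi$ contains $X$, so the coefficient of $z_\bk$ in $\Gamma$ is $Z_q(g_\bk)$ for admissible $\bk$. As $\Gamma$ is a character of the classical shuffle algebra, all its coefficients lie in $\mathcal{Z}_q/\mathcal{N}_q$.

We have $R'(s)=\Gamma e^{-s\partial_Y}(\Xi)$. Now put $Y=0$. Then $e^{-s\partial_Y}(\Xi)$ becomes a power series in $\mathsf y$ and $s$, and $\mathsf{B}_0(s)=1+\mathsf y/s$. Let $\mathsf y_T=(1-e^{-T\mathsf y})/T$. The series
\[
1+f_T(s)\mathsf y_T=\frac{e^{Ts}-e^{-T\mathsf y}}{e^{Ts}-1}
\]
is the product of $1+\mathsf y/s$ and an element of $1+\mathsf yK[[\mathsf y,s]]$. By the uniqueness of $L'$, both sides of \eqref{eq:phiB} equal $\Gamma(1+f_T(s)\mathsf y_T)\Gamma^{-1}$. Consequently
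\begin{equation}\label{eq:Gamma}
S_q^{\sh}(g_\bk)\equiv(\Gamma\mathsf y_T\Gamma^{-1})[g_\bk g_1]\mod\mathcal{N}_q[T].
\end{equation}
This proves the first assertion. For $T=0$, the antipode formula for $\Gamma^{-1}$ shows that the right side is the value of the character $\Gamma$ on \eqref{eq:wk}. This value is $Z_q(w_\bk)$ modulo $\mathcal{N}_q$.
\end{proof}

\begin{rem}
By \cite[Proposition 3.4]{T}, the series $\Gamma$ tends to the generating series of the shuffle regularized MZVs as $q\to1-0$. So by \eqref{eq:Gamma}, $S_q^{\sh}(g_\bk)$ tends to the shuffle representative of $\zeta^{\mathcal S}(\bk)$ for $T=0$. For $T=\pm2\pi i$ it tends to the refined SMZV of \cite{Hirose} or its complex conjugate.
\end{rem}

In particular the admissibility hypotheses in \cite[Theorems 6.6 and 6.7]{T} can be dropped. This needs only the reduction above, and not Theorem \ref{thm:comparison}; compare \cite[Section 3]{BR}.

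\begin{cor}
The values $\zeta_q^{\mathcal S}(\bk)$ satisfy \eqref{eq:classical} and the Ohno-type relation of \cite{Oyama} for all indices.
\end{cor}

\begin{proof}
The first relation of \eqref{eq:classical} is proved in \cite{T}. The element $\Gamma\mathsf y\Gamma^{-1}$ is primitive and does not contain $Y$. By Lemma \ref{lem:shuffle} (1), the map $w\mapsto(\Gamma\mathsf y\Gamma^{-1})[wg_1]$ satisfies \eqref{eq:Sh}, and it factors through $\iota$. This gives the second relation. Oyama \cite{Oyama} deduces the Ohno-type relation from \eqref{eq:classical} and the vanishing of the values at $(k,\ldots,k)$, which holds by \cite[Example 5.12]{T}.
\end{proof}

\section{Equivalence of the two double shuffle relations}\label{sec:converse}

\subsection{The converse}

We need an analogue of Euler's evaluation of the even zeta values.

\begin{lem}\label{lem:Euler}
Every $S\in\SDS_{h,T}(K)$ satisfies $S(g(x))=f_T(-x)-f_h(-x)$.
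\end{lem}

The proof is in Appendix \ref{app:Euler}.

\begin{thm}\label{thm:converse}
If $T$ is invertible in $K$, then $Z\mapsto S_Z$ is a bijection from $\DS_{h,T}(K)$ onto $\SDS_{h,T}(K)$.
\end{thm}

\begin{proof}
For $i\ne j$, the series $e^{Ty_i}-e^{Ty_j}$ is a unit multiple of the non-zero-divisor $y_i-y_j$. So the last line of \eqref{eq:var} gives injectivity.

Let $S\in\SDS_{h,T}(K)$. We show by induction on $r\ge1$ that there are $Z,Z'$ as in Lemma \ref{lem:key} which satisfy \eqref{eq:uv} and $S-S_Z^\ast\in\fQ^r$. The step from $r$ to $r+1$ will change their series $J$ only in depth at least $r$. In the limit we obtain $Z=Z'$, $\phi^\ast=\phi^{\sh}$ and $S=S_Z^\ast$. Then $\Omega_Z=0$ by \eqref{eq:depthone}, and the theorem follows.

The part of depth zero of $S$ is $e^{(T-h)Y}$, so for $r=1$ we take $J=V$ for both $Z$ and $Z'$. Now assume the assertion for $r$.

\textit{Step 1: three alternal functions.}
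Both $S$ and $S_Z^\ast$ are group-like. Hence the part $d$ of depth $r$ of $S(S_Z^\ast)^{-1}$ is a Lie element, and $\sigma d=-d$. The difference $S-S_{Z'}^{\sh}$ lies in $\fQ^r$ and satisfies \eqref{eq:Sh}. By Lemma \ref{lem:shuffle} (2), the function $F_T+e^{Ty_r}d$ is alternal. Applying $\sigma$ and using Lemma \ref{lem:key}, we see that $F_{-T}-e^{-Ty_0}d$ is alternal as well.

Invert the differences $y_i-y_j$ and put
\[
\rho=\frac{e^{Ty_r}d}{e^{Ty_r}-e^{Ty_0}},\qquad\hat v=\bar v+\rho,\qquad\hat u=\bar u-\rho.
\]
Since $(e^{-Ty_r}-e^{-Ty_0})\rho=-e^{-Ty_0}d$ and $F_0$ is alternal, we conclude that
\begin{equation}\label{eq:three}
e^{\lambda y_r}\hat v+e^{\lambda y_0}\hat u\quad\text{is alternal for }\lambda=-T,0,T.
\end{equation}

\textit{Step 2: $\rho$ has no pole.}
Apply \eqref{eq:three} to the shuffle of $\B_0$ with $(\B_1,\ldots,\B_r)$. We get a linear relation among $e^{\lambda y_0},e^{\lambda y_1},e^{\lambda y_r}$ whose coefficients do not depend on $\lambda$. By the Vandermonde determinant, the coefficient of $e^{\lambda y_0}$ vanishes:
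\begin{equation}\label{eq:cyc}
\hat u(\B_0,\ldots,\B_r)=-\hat v(\B_1,\ldots,\B_r,\B_0).
\end{equation}
Thus $\rho(\B_0,\ldots,\B_r)-\rho(\B_1,\ldots,\B_r,\B_0)$ is a power series. It follows that both $(y_r-y_0)\rho$ and $(y_1-y_0)\rho$ are power series. For $r\ge2$, the element $y_1-y_0$ is a non-zero-divisor modulo $y_r-y_0$, so $\rho$ is a power series. For $r=1$, the Lie element $d$ depends only on $x_1$ and $y_1-y_0$. It vanishes at $y_0=y_1$ by \eqref{eq:Sone} and Lemma \ref{lem:Euler}, and we reach the same conclusion.

Since $d=(1-e^{T\operatorname{ad}Y})\rho$, the description of Lie elements by alternality shows that $\rho$ is a Lie element of $\fQ_{11}$. Choose a primitive $\tilde\rho\in\fQ_{11}^r$ with leading term $\rho$. Using Lemma \ref{lem:grouplike}, change $Z$ so that $R(0)$ becomes $R(0)e^{\tilde\rho}$. By \eqref{eq:var} we now have
\[
S-S_Z^\ast\in\fQ^{r+1},\qquad\bar v=\hat v,\qquad\bar u=\hat u.
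\]

\textit{Step 3: correction of $Z'$.}
We claim that $\bar v$ is alternal in its first $r$ blocks. For non-empty sequences $\bb,\bb'$ of total length $r$, put
\[
\epsilon(\bb,\bb')=\sum_{\bc\in\bb\sh\bb'}\bar v(\bc,\mathsf e),
\]
where $\mathsf e$ is the remaining block. We prove $\epsilon=0$ by induction on the length $k$ of the first sequence, $1\le k\le r-1$.

Apply \eqref{eq:three} to sequences $\bb,\bb'$ of lengths $k$ and $r+1-k\ge2$, and use \eqref{eq:cyc}. This gives a linear relation among the $e^{\lambda y_i}$, where $\B_i$ runs over the first and last blocks of $\bb$ and $\bb'$. The coefficient belonging to such a block is $\epsilon$ of the pair with that block deleted, with sign $+$ for a last block and $-$ for a first block. The two terms belonging to $\bb$ cancel if $k=1$, and vanish by induction if $k\ge2$. The two ends of $\bb'$ are distinct blocks, so their coefficients vanish by the Vandermonde determinant. This proves the claim.

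Hence the leading term of $v$, evaluated at $y_r=0$, is a Lie element of $\fQ_{22}$ of depth $r$. Lift it to a primitive $\tilde v\in\fQ_{22}^r$, and change $Z'$ so that its series $R'(0)$ becomes $e^{\tilde v}R'(0)$. This adds $v$ to $\phi'(V)$ modulo $\fQ^{r+1}$. By \eqref{eq:var} and \eqref{eq:cyc}, it adds $u$ to $\phi'(U)$ modulo $\fQ^{r+2}$. So \eqref{eq:uv} holds for $r+1$.
\end{proof}

\begin{example}
The hypothesis on $T$ cannot be omitted. For $h=T=0$ and any $c\in K$, the series $J=e^{cVU}V$ defines an element of $\DS_{0,0}(K)$. It has $R=L^{-1}=e^{cUV}$, so $S_Z=1$ for every $c$ by \eqref{eq:Sstar}.
\end{example}

\subsection{Solutions without a quotient}\label{subsec:free}

\begin{cor}\label{cor:free}
\begin{enumerate}
\item Let $\mathcal{F}$ be the quotient of $(\CA,\ast_\hbar)$ by the ideal generated by all $w\sh_\hbar w'-w\psi(w')$, and put $T=g_0+\hbar$. Then $\mathcal{F}[T^{-1}]$ is a polynomial algebra over $\Q[\hbar,T^{\pm1}]$.
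\item There is a $\mathcal{C}$-linear map $\CA\to\Zq[T]$ which satisfies both \eqref{eq:H} and \eqref{eq:Sh} and is congruent to $S_q^\ast$ and $S_q^{\sh}$ modulo $\mathcal{I}_q$.
\end{enumerate}
\end{cor}

\begin{proof}
Identify $Z\in\DS_{h,T}(K)$ with $\phi=\phi^\ast=\phi^{\sh}$. Let $\phi_1\in\DS_{T,T'}(K)$, with series $R_1$ and $L_1$. The series $R$ belonging to $\phi\phi_1(V)$ is $R\,\phi(R_1)$, which is group-like, and
\[
\phi\phi_1(\mathsf{A}_{T'})=\phi(L_1)L\,\mathsf{A}_h\,R\,\phi(R_1).
\]
By the uniqueness in \eqref{eq:Birk}, $\phi\phi_1$ is the automorphism $\phi^\ast$ attached to $\phi\phi_1(V)$. By symmetry it is also the automorphism $\phi^{\sh}$. In view of \eqref{eq:depthone}, this gives $\phi\phi_1\in\DS_{h,T'}(K)$. The same argument with the series $\phi^{-1}(R)^{-1}$ gives $\phi^{-1}\in\DS_{T,h}(K)$. Thus $\DS_{0,0}$ is a closed subgroup of a pro-unipotent group over $\Q$. The logarithm identifies its coordinate ring with a polynomial algebra.

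Give $g_0$ degree $1$ and $g_k$ degree $k$ for $k\ge1$. Multiplying the value of $Z$ on each word of degree $m$ by $\lambda^m$ defines a map $\phi\mapsto\phi^{(\lambda)}$ from $\DS_{h,T}$ to $\DS_{\lambda h,\lambda T}$. It respects composition.

For $h=1$, the series $1+G_0+\sum_{k\ge1}(-1/2)^kG_k$ lies in $\SDS_{1,2}(\Q)$. Indeed, it is group-like, it is invariant under $\psi$, and it vanishes on words of length at least two. By Theorem \ref{thm:converse} it comes from some $\gamma\in\DS_{1,2}(\Q)$. Since $\gamma^{(2^{-n})}=1+O(2^{-n})$ coefficientwise, the products
\[
\gamma^{(2^{-n})}\cdots\gamma^{(1/4)}\gamma^{(1/2)}\in\DS_{2^{-n},1}(\Q)
\]
converge to some $\beta\in\DS_{0,1}(\mathbb{R})$. The equation $\beta^{(2)}=\beta\gamma$ expresses $2^m-1$ times each coefficient of degree $m$ as a polynomial over $\Q$ in those of lower degree. Hence $\beta$ is rational.

Now $\phi\mapsto\beta^{(h)}\phi\,(\beta^{(T)})^{-1}$ is a natural bijection from $\DS_{h,T}(K)$ onto $\DS_{0,0}(K)$. So $\DS_{h,T}$ is represented by a polynomial algebra over $\Q[\hbar,T]$, and (1) follows from Theorem \ref{thm:converse}. It also follows that $Z_q$ modulo $\mathcal{I}_q$ lifts to some $Z\in\DS_{1-q,T}(\Zq[T])$. Then $S_Z$ has the properties in (2).
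\end{proof}

\appendix

\section{Proofs}\label{sec:app}

\subsection{Proof of Lemma \ref{lem:shuffle}}\label{app:shuffle}

(1) Put $S(w)=W[wg_1]$ and $\bar a=-a-\hbar$. A primitive element vanishes on products of two non-empty words of $\mathfrak{H}'$. For $w,w'\in\CA$ and $0\le l<k$, apply this to $wb\bar a^la$ and $w'ba^{k-l}$. The recursion for $\sh_\hbar$ gives
\[
W[(wb\bar a^l\sh_\hbar w'ba^{k-l})a]=W[(wb\bar a^{l+1}\sh_\hbar w'ba^{k-l-1})a].
\]
Chaining these equalities for $l=0,\ldots,k-1$, we obtain
\[
S(w\sh_\hbar w'g_k)=S(w\psi(g_k)\sh_\hbar w').
\]
This holds for $k=0$ as well. Induction on the length of $w'$ gives \eqref{eq:Sh}, and \eqref{eq:pair} completes the proof.

(2) The map $D$ vanishes on the words having fewer than $r$ letters different from $g_0$, so we may discard such words. For a sequence $\bb=(\B_0,\ldots,\B_{k-1})$ put
\[
w(\bb)=n(y_0)g(\xi_0)\,n(y_1)g(\xi_0+\xi_1)\cdots n(y_{k-1})g(\xi_0+\cdots+\xi_{k-1}).
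\]
The part of depth $r$ of $De^{hY}$ is $F(\bc,\mathsf e)=D[w(\bc)n(y)]$, where $\bc$ has length $r$ and $y$ is the second entry of the last block $\mathsf e$.

Let $\bb,\bb'$ have total length $r$, and apply \eqref{eq:Sh} to $w(\bb)n(y)$ and $w(\bb')$. By \eqref{eq:shg}, the product $w(\bb)\sh_\hbar w(\bb')$ equals $\sum_{\bc\in\bb\sh\bb'}w(\bc)$ up to discarded words. Using \eqref{eq:psig} on the other side, we get
\[
\sum_{\bc\in\bb\sh\bb'}F(\bc,\mathsf e)=(-1)^lF(\bb,\mathsf e,\overline{\bb'}),
\]
where $l$ is the length of $\bb'$. With $\mathsf e=\B_r$, these relations say that \eqref{eq:Lie} equals
\[
\sum_{\pi\in\mathfrak{S}_r}F(\B_{\pi(0)},\ldots,\B_{\pi(r-1)},\B_r)\,[t_{\pi(0)},[\ldots,[t_{\pi(r-1)},t_r]\ldots]].
\]
Hence $F$ is alternal. \qed

\subsection{Proof of Lemma \ref{lem:key}}\label{app:key}

\textit{Step 1: the antipode.}
Let $\sigma_h$ be the anti-automorphism of $\fQ$ which fixes the vertices and satisfies
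\[
\sigma_h(Y)=-Y,\quad\sigma_h(X)=\eta_h,\quad\sigma_h(U)=-V,\quad\sigma_h(V)=U(1-hVU)^{-1}.
\]
Since $\mathsf{A}_h(s)=1+hUe^{hX}(e^{hs}-e^{hX})^{-1}V$, we have
\begin{align*}
\mathsf{A}_h(s)^{-1}&=1-hUe^{hX}(e^{hs}-e^{h\eta_h})^{-1}V\\
&=1-U(1-hVU)^{-1}f_h(s-\eta_h)V=\sigma_h(\mathsf{A}_h(s)).
\end{align*}
So $\sigma_h$ restricts to the antipode of $(\fQ_{11},\Delta_h)$.

From $f_h(s)+f_h(-s)=-h$ we also get $\sigma_h(\mathsf{B}_h(s))=\mathsf{B}_h(-s)(1-hVU)^{-1}$. This is group-like, and $\eta_h$ is primitive. Hence $\sigma_h$ preserves the primitive elements of $\fQ_{22}$. The map $\operatorname{gr}\sigma$ induced by $\sigma_h$ on the graded pieces for the depth does not depend on $h$. It satisfies $(\operatorname{gr}\sigma(W))^\circ=-\sigma(W^\circ)$.

\textit{Step 2: a conjugating element.}
For $C\in1+\fQ_{22}^1$, let $\operatorname{Ad}C$ be the automorphism which fixes $Y$ and sends $X,U,V$ to $CXC^{-1},UC^{-1},CV$. We claim that
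\begin{equation}\label{eq:conj}
\phi\,\sigma_T=(\operatorname{Ad}C)\,\sigma_h\,\phi
\end{equation}
for some $C$.

Hopf maps commute with antipodes, so $\chi=\phi\sigma_T\phi^{-1}\sigma_h^{-1}$ is the identity on $\fQ_{11}$. Suppose that $\chi$ changes $V,X,U$ by terms $v',x',u'$ of depths $d,d,d+1$ and by terms of higher depth. This holds for $d=1$. From $\chi(UV)=UV$ we get $u'V+Uv'=0$. Hence $v'=cV$ and $u'=-Uc$ for some $c\in\fQ_{22}$ of depth $d$. From $\chi(UXV)=UXV$ we then get $x'=[c,X]$. Composing $\chi$ with $\operatorname{Ad}(1+c)^{-1}$ increases $d$. Passing to the limit proves \eqref{eq:conj}.

\textit{Step 3: the function $F_0$.}
Let $W_\lambda$ be the part of depth $r+1$ of $ve^{\lambda Y}U+Ve^{\lambda Y}u$, so that $W_\lambda^\circ=F_\lambda$. Modulo $\fQ^{r+2}$, the map $\phi-\phi'$ vanishes on $\fQ_{22}^2$ and sends $Ve^{\lambda Y}U$ to $W_\lambda$. Moreover $\eta_T\equiv X-VU$ modulo $[X,\fQ_{22}^1]+\fQ_{22}^2$. Applying \eqref{eq:conj} to $X$, we find
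\begin{equation}\label{eq:Ceta}
C\eta_hC^{-1}=\phi(\eta_T)\equiv\phi'(\eta_T)-W_0\mod[X,\fQ_{22}^{r+1}]+\fQ^{r+2}.
\end{equation}
The element $\phi'(\eta_T)$ is primitive.

We show that $C=C_0(1+c)$ with $C_0$ group-like and $c\in\fQ^{r+1}$. Suppose that we have such an expression with $c\in\fQ^d$ and $1\le d\le r$. Let $c_d$ be the part of depth $d$ of $c$. By \eqref{eq:Ceta}, the element $(1+c)\eta_h(1+c)^{-1}-\eta_h$ is congruent to a primitive element modulo $\fQ^{r+1}$. So its leading term $[c_d,X]=(x_d-x_0)c_d$ is a Lie element. The factor $x_d-x_0$ is a non-zero-divisor and a symmetric function of the blocks. Therefore $c_d$ is a Lie element. Absorbing the exponential of a primitive lift of $c_d$ into $C_0$ increases $d$, as required.

Now $C\eta_hC^{-1}\equiv C_0\eta_hC_0^{-1}+[c,X]$ modulo $\fQ^{r+2}$. By \eqref{eq:Ceta}, $W_0$ is the sum of a Lie element and a commutator with $X$. The operation $W\mapsto W^\circ$ kills the commutator, so $F_0$ is alternal.

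\textit{Step 4: the function $F_{-T}-\sigma F_T$.}
The element
\[
\sigma_T(p_T)=-Ve^{-TY}U(1-TVU)^{-1}
\]
is primitive for $\Delta_T$. The automorphism $\operatorname{Ad}(1+c)$ is the identity on $\fQ_{22}^1$ modulo $\fQ^{r+2}$. Applying \eqref{eq:conj} to $p_T$ therefore gives
\[
\phi'(\sigma_T(p_T))-W_{-T}\equiv C_0\,\sigma_h(\phi'(p_T))\,C_0^{-1}+\operatorname{gr}\sigma(W_T)\mod\fQ^{r+2}.
\]
The first term on each side is primitive. Hence $W_{-T}+\operatorname{gr}\sigma(W_T)$ is a Lie element, and $F_{-T}-\sigma F_T$ is alternal. \qed

\subsection{Proof of Lemma \ref{lem:Euler}}\label{app:Euler}

Put $e(x)=g(x)+g_0/2$. By \eqref{eq:psig} we have $\psi(e(x))=-e(-x)$. Formula \eqref{eq:shg} and the addition formula for $\coth$ give, respectively,
\begin{align*}
e(x)\sh_\hbar e(y)&=(e(x)+e(y))e(x+y)-\tfrac14g_0^2,\\
e(x)\circ e(y)&=c_\hbar(x-y)(e(x)-e(y))+\tfrac\hbar4g_0.
\end{align*}
For the second formula, note that the substitution $a=f_\hbar(s)$ turns $e(x)$ into $b\,c_\hbar(s-x)$.

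Set $\mu(x)=S(e(x))$ and $D(x,y)=S(e(x)e(y))$. By \eqref{eq:Sh} with $w=1$, the series $\mu$ is odd and $D(x,y)=D(-y,-x)$. By \eqref{eq:Sh} again,
\[
D(x,x+y)+D(y,x+y)+D(x,-y)=\tfrac14S(g_0^2).
\]
Add the same equation at $(-x,-y)$, and put $H(x,y)=D(x,y)+D(y,x)$ and $z=-x-y$. Then
\[
H(x,-z)+H(y,-z)+H(x,-y)=\tfrac12S(g_0^2).
\]
On the other hand, \eqref{eq:H} gives $S(g_0^2)=(T-h)(T-2h)/2$ and
\[
H(x,y)=\mu(x)\mu(y)-c_h(x-y)(\mu(x)-\mu(y))-\tfrac h4(T-h).
\]
We have $c_h(x)c_h(y)+c_h(y)c_h(z)+c_h(z)c_h(x)=-h^2/4$. Therefore the odd series $G=c_h-\mu=x^{-1}+\cdots$ satisfies
\[
G(x)G(y)+G(y)G(z)+G(z)G(x)=-T^2/4.
\]
Letting $x\to0$ yields $G'+G^2=T^2/4$. For $k\ge1$, this equation expresses $k+2$ times the coefficient of degree $k$ of $G$ in terms of the lower coefficients. Since $c_T$ is a solution, $G=c_T$. Hence
\[
S(g(x))=c_h(x)-c_T(x)-\frac{T-h}{2}=f_T(-x)-f_h(-x).
\]
This proves the lemma. \qed

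\end{document}
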